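\documentclass[11pt,leqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{known}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pin}{\Pi^{\mathrm{in}}}
\newcommand{\Pout}{\Pi^{\mathrm{out}}}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Dynamics near nonleading homoclinic orbits in systems with a
first integral: arbitrary dimension, no symmetry, and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

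\begin{document}
\maketitle

\begin{abstract}
We consider finitely many transverse homoclinic loops to a hyperbolic
equilibrium $O$ of a system with a first integral $H$, where $H(O)=0$. The
loops approach and leave $O$ with a common exponential rate, which need not be
the leading one, and their asymptotic directions are paired nontrivially by the
Hessian of $H$. We prove that the orbits staying near the loops in the level
$H=h\ne0$ form a hyperbolic set described by an explicit Markov chain, and that
in the level $H=0$ only the loops and $O$ stay. The dimension is arbitrary, and
we need no symmetry, no nonresonance condition, and no condition on the global
maps besides transversality. For nonleading loops this was known in dimension
four, under a $\mathbb Z_2$-symmetry and further genericity conditions. In
dimension four we also determine the stable set of every transverse nonleading
loop in the zero level. This includes the resonance $\lambda_2=2\lambda_1$,
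where the answer depends only on the sign of a quadratic Taylor coefficient at
$O$. No periodic orbit is born from the loop in the zero level when this
resonance is crossed, contrary to a conjecture of Bakrani, Lamb and Turaev.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $O$ be a hyperbolic equilibrium of a system with a smooth first integral
$H$, normalized by $H(O)=0$. The manifolds $W^s(O)$ and $W^u(O)$ lie in the level
$\{H=0\}$ and can meet transversely there along homoclinic loops. We ask, for
each small $h$, which orbits of the level $\{H=h\}$ stay near a finite collection
of such loops for all time, or for all positive or all negative time.

For loops tangent to real leading directions, the orbits that stay for all time
were described by Turaev and Shilnikov \cite{TS89,Tur14}. They form a suspended
Markov chain when $h\ne0$, and reduce to the loops and $O$ when $h=0$. Complex
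leading eigenvalues give chaotic dynamics already at $h=0$ \cite{Dev76}. For any
spectrum, a transverse loop is the limit of a family of periodic orbits
\cite{VF92}, but this result does not describe the other nearby orbits.

Less is known about loops that use nonleading directions. Turaev \cite{Tur01}
studied the orbit flip and found that a loop can have an invariant manifold of
its own in the zero level. Loops that are nonleading at both ends have been
treated in $\R^4$ under a $\mathbb Z_2$-symmetry, by Bakrani, Lamb and Turaev
\cite{BLT22} for $h=0$ and by Bakrani \cite{Bak24} for $h\ne0$. The recent paper
\cite{Bak26} concerns the zero level near a symmetric bouquet of two leading and
two nonleading loops. The results of \cite{BLT22,Bak26} exclude the resonance in
which one eigenvalue is twice the other.

Here we remove from the main theorems of \cite{Bak24} the symmetry, the
restriction on the dimension, and every condition on the global maps except
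transversality. We also show that transversality cannot be removed. We then
complete the description of the zero level near a single loop in $\R^4$.

\subsection{Problem setting and results}

Let $X$ be a $C^\infty$ vector field on $\R^n$ with a hyperbolic equilibrium $O$
at the origin and a $C^\infty$ first integral $H$, with $H(O)=0$. Put $L=X'(O)$.
Let $n_s$ and $n_u$ be the dimensions of its stable and unstable subspaces, and
let $\mu_0$ be the distance from its spectrum to the imaginary axis. Since
$H'(O)L=0$, we have $H'(O)=0$. Let $B$ be the Hessian of $H$ at $O$, regarded as a
symmetric bilinear form.

\begin{assumption}\label{as1}
There are distinct homoclinic orbits $\Gamma_i=\{\gamma_i(t)\}$, $1\le i\le N$,
which are transverse: along each of them, $TW^s(O)\cap TW^u(O)=\R X$.
\end{assumption}

\begin{assumption}\label{as2}
For some $\lambda>0$ the limits
\[
e_i^s=\lim_{t\to+\infty}e^{\lambda t}\gamma_i(t),\qquad
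e_i^u=\lim_{t\to-\infty}e^{-\lambda t}\gamma_i(t)
\]
exist, and $\kappa_{ij}:=B(e_i^s,e_j^u)\ne0$ for all $i,j$.
\end{assumption}

The vectors $e^s_i$ and $e^u_i$ are eigenvectors of $L$ for $-\lambda$ and
$\lambda$. A time shift along a loop does not change the signs of the
$\kappa_{ij}$. If $B$ is nondegenerate, $\pm\lambda$ are simple, and the limits
are nonzero, then $\kappa_{ij}\ne0$ automatically, because
$B(Lx,y)=-B(x,Ly)$. Nothing is required of the other eigenvalues. They may be
slower than $\lambda$, complex, multiple or resonant. We write
$\cG=\{O\}\cup\Gamma_1\cup\dots\cup\Gamma_N$.

The papers \cite{BLT22,Bak24} consider the following \emph{symmetric setting}.
The dimension is four, $L=\mathrm{diag}(-\lambda_1,-\lambda_2,\lambda_1,\lambda_2)$
in coordinates $(u_1,u_2,v_1,v_2)$ with $0<\lambda_1\le\lambda_2$, and
$H=(\lambda_1/\lambda_2)u_1v_1-u_2v_2+\cdots$. The system commutes with
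$(u_1,v_1)\mapsto(-u_1,-v_1)$. A loop $\Gamma$ lies in the plane $\{u_1=v_1=0\}$,
leaves $O$ with $v_2>0$, and returns with $u_2>0$. Thus Assumption \ref{as2} holds
with $\lambda=\lambda_2$ and $\kappa_{11}<0$. In suitable coordinates the global
map along $\Gamma$ has derivative
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and transversality
means $d\ne0$.

\begin{known}[\cite{Bak24}]\label{k1}
In the symmetric setting, let $abcd\ne0$. For small $h<0$ there is a saddle
periodic orbit $L_h$ near $\Gamma$, and every semi-orbit of that level which stays
near $\Gamma$ lies in $W^s(L_h)$ or $W^u(L_h)$. For small $h>0$ no semi-orbit stays
near $\Gamma$. An analogous result holds for a figure-eight.
\end{known}

\begin{known}[\cite{BLT22}]\label{k2}
In the symmetric setting, let $d\neq0$. If $\lambda_2<2\lambda_1$, every semi-orbit
of the zero level that stays near $\Gamma$ tends to $O$. If $\lambda_2>2\lambda_1$
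and $bc\ne0$, the local stable set of $\Gamma$ is a $C^1$ surface when $cd<0$, and
is just $\Gamma$ when $cd>0$.
\end{known}

Our first result is the following.

\begin{main}\label{A}
Let Assumptions \ref{as1} and \ref{as2} hold. For every sufficiently small
neighborhood $\cU$ of $\cG$ there is $h_0>0$ with the following properties. Here
$\Lambda_h$ is the union of the orbits contained in $\overline\cU\cap\{H=h\}$.
\begin{enumerate}[(i)]
\item Let $0<|h|\le h_0$. Then $\Lambda_h\subset\cU$, and the flow on $\Lambda_h$ is
topologically equivalent to the suspension over the (possibly empty) subshift
\[
\{(i_m)_{m\in\mathbb Z}:\ h\,\kappa_{i_mi_{m+1}}>0\ \text{ for all }m\}.
\]
The set $\Lambda_h$ is hyperbolic in $\{H=h\}$, and its orbits have
$n_s$-dimensional stable and $n_u$-dimensional unstable manifolds. Every forward
(resp.\ backward) semi-orbit in $\cU\cap\{H=h\}$ lies in one of these stable
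(resp.\ unstable) manifolds.
\item $\Lambda_0=\cG$. Hence every semi-orbit in $\cU\cap\{H=0\}$ converges to $\cG$.
\item If $\lambda<2\mu_0$, every semi-orbit in $\cU\cap\{H=0\}$ converges to $O$.
\end{enumerate}
\end{main}

For one loop, $\Lambda_h$ is a single saddle periodic orbit when $h\kappa_{11}>0$,
and is empty when $h\kappa_{11}<0$. For a figure-eight, where the two loops use
opposite directions at both ends, $\Lambda_h$ consists of two periodic orbits when
$h\kappa_{11}>0$ and of one when $h\kappa_{11}<0$. So Theorem \ref{k1} holds without
the condition $abc\ne0$, and more generally without the symmetry and in any
dimension. For $\lambda=\mu_0$ we recover the Markov chain of \cite{TS89,Tur14}.

It is conjectured in \cite[Section 1.2.2]{BLT22} that saddle periodic orbits can be
born in the zero level when $\lambda_1/\lambda_2$ crosses $1/2$. The proof of (ii)
is uniform in parameters, and it excludes such a birth from the loop.

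\begin{corollary}\label{cor:birth}
Consider a smooth family of systems in the symmetric setting, with a transverse
loop that depends continuously on the parameter. Near any parameter value,
including one where $\lambda_2=2\lambda_1$, there is a fixed neighborhood of the
loop and $O$ in which no system of the family has a periodic orbit in the zero
level.
\end{corollary}

The one remaining hypothesis on the global map is needed.

\begin{proposition}\label{prop:ell}
In the symmetric setting, let $\lambda_1<\lambda_2$ and let the flow preserve
volume, as a Hamiltonian flow does. If $\Gamma$ is not transverse, then the two
nontrivial multipliers of the planar periodic orbit $L_h$ tend to $\pm\sqrt{-1}$
as $h\to0^-$. In particular $L_h$ is elliptic for small $h<0$.
\end{proposition}

We turn to the semi-orbits of the zero level in dimension four. By Theorem
\ref{A}(iii), only the following case remains. No symmetry is assumed.

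\begin{assumption}\label{as3}
The dimension is four, $B$ is nondegenerate, and the eigenvalues of $L$ are
$\pm\lambda_1,\pm\lambda_2$ with $\lambda_1>0$ and $\nu:=\lambda_2/\lambda_1\ge2$.
The loops lie in the strong stable and strong unstable manifolds of $O$.
\end{assumption}

This implies Assumption \ref{as2} with $\lambda=\lambda_2$. There are then one or
two loops, which we call $\Gamma_+$ and $\Gamma_-$. In the coordinates of Lemma
\ref{lem:nf}, the local stable manifold is $\{v=0\}$, and on it
\begin{equation}\label{eq:alpha}
\dot u_1=-u_1,\qquad \dot u_2=-\nu u_2+\alpha u_1^\nu ,
\end{equation}
where $\alpha=0$ unless $\nu$ is an integer. The loop $\Gamma_\sigma$ leaves the cube
$\cQ=[-1,1]^4$ at $(0,0,0,\sigma)$ and returns at $(0,\sigma,0,0)$. Near these points
we take the cross-sections
\[
\Pout_\sigma=\{v_2=\sigma,\ H=0\},\qquad \Pin_\sigma=\{u_2=\sigma,\ H=0\},
\]
both parametrized by $(u_1,v_1)$. By transversality, the global map
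$T_\sigma:\Pout_\sigma\to\Pin_\sigma$ pulls $\{v=0\}$ back to a curve
\[
u_1=w,\qquad v_1=\varphi_\sigma(w),\qquad u_2=\psi_\sigma(w).
\]
We will see that $\psi_\sigma=O(w^2)$. Define the \emph{order} $k_\sigma\in[2,\nu]$
and the number $A_\sigma$ as follows.
\begin{itemize}
\item If $\psi_\sigma$ has a nonzero Taylor term of degree less than $\nu$, the
first such term is $A_\sigma w^{k_\sigma}$.
\item Otherwise, $k_\sigma=\nu$ and $A_\sigma=-\alpha$.
\end{itemize}
Note that $k_\sigma$ is an integer whenever $A_\sigma\ne0$. Let $o_\sigma=+1$ if the
$u_1$-coordinate of $T_\sigma(w,\varphi_\sigma(w))$ increases at $w=0$, and
$o_\sigma=-1$ if it decreases.

A \emph{side} is a pair $(\sigma,\iota)$, where $\Gamma_\sigma$ is one of the loops
and $\iota=\pm1$. It stands for the half $\{\iota w>0\}$ of $\Pout_\sigma$. Define a
partial map on the set of sides by
\begin{equation}\label{eq:pi}
\pi(\sigma,\iota)=(s,\,o_s\iota),\qquad s=\sgn\big(A_\sigma\iota^{k_\sigma}\big).
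\end{equation}
It is defined when $A_\sigma\ne0$ and $\Gamma_s$ is one of the loops.

On $\Pout_\sigma$ we use the coordinates $w=u_1$ and $y=v_1-\varphi_\sigma(w)$. Let
$\Pout(\varepsilon)$ be the part of the outgoing sections where
$|w|,|y|\le\varepsilon$. Let $S_\varepsilon$ be the set of points of
$\Pout(\varepsilon)$ whose forward orbits leave $\cQ$ infinitely often, and always
through $\Pout(\varepsilon)$. Every forward semi-orbit of the zero level that stays
close enough to $\cG$ either tends to $O$ or meets $S_\varepsilon$. Conversely, the
forward orbit of $S_\varepsilon$ stays in any given neighborhood of $\cG$ when
$\varepsilon$ is small.

\begin{main}\label{B}
Let Assumptions \ref{as1} and \ref{as3} hold. If there are two loops, suppose also
that
\begin{equation}\label{eq:gap}
\big|k_+^{-1}-k_-^{-1}\big|<\nu^{-1}.
\end{equation}
For small $\varepsilon$, the set $S_\varepsilon$ consists of exactly one curve for
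each periodic point $(\sigma,\iota)$ of $\pi$. This curve is the graph in
$\Pout_\sigma$ of a $C^1$ function $y(w)$, $0<\iota w\le\varepsilon$, and both $y(w)/w$
and $y'(w)$ tend to $0$ as $w\to0$. The forward orbit of each of its points visits
the sides of the $\pi$-cycle in reverse order. Its $\omega$-limit set is the union of
$O$ and the loops of that cycle.
\end{main}

Reversing time gives the unstable set. The following corollary is read off from
\eqref{eq:pi}.

\begin{corollary}\label{cor:one}
Let Assumptions \ref{as1} and \ref{as3} hold for a single loop $\Gamma=\Gamma_+$. Its
local stable set in the zero level is
\begin{enumerate}[(i)]
\item a $C^1$ surface tangent to $W^s(O)$ along $\Gamma$, if $A_+>0$ and $k_+$ is even;
\item a $C^1$ surface with boundary $\Gamma$, tangent to $W^s(O)$ along $\Gamma$, if
$A_+\ne0$, $k_+$ is odd and $o_+=1$;
\item $\Gamma$ alone in all other cases.
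\end{enumerate}
In particular, for $\lambda_2=2\lambda_1$ it is a surface if $\alpha<0$, and it is
$\Gamma$ alone if $\alpha\ge0$.
\end{corollary}

For $\lambda_2=2\lambda_1$, the number $\alpha$ is a positive multiple of the
coefficient of $u_1^2$ in the equation for $u_2$, in any linear coordinates that
diagonalize $L$ and in which $\Gamma$ returns with $u_2>0$. Unlike in Theorem
\ref{k2}, the global map plays no role. Near a figure-eight at this resonance,
$\Gamma_\sigma$ has a stable surface exactly when $\sigma\alpha<0$, and no orbit of the
zero level accumulates on both loops.

Condition \eqref{eq:gap} holds whenever $\nu<4$. It also holds when $k_+=k_-$, which
is the generic situation. We do not classify the semi-orbits of the zero level near
a figure-eight that violates \eqref{eq:gap}, or when $n>4$ and $\lambda\ge2\mu_0$.
Theorem \ref{A} still applies in these cases.

The proofs use Shilnikov's boundary value problem \cite{Shi67,SSTC98}. Comparing its
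solution with the sum of two homoclinic tails, and gluing such solutions, is the idea
of Lin's method \cite{Lin90,VF92}. Periodic codes for the stable sets of bouquets
appear in \cite{ST97,Bak26}. The main point in Theorem \ref{A} is that an orbit which
stays for all time crosses the sections within $O(|h|)$ of the loops, so that the
slow directions do not contribute to the leading term of $H$.

Section \ref{s:nf} introduces the coordinates and Section \ref{s:loc} estimates the
trajectories near $O$. Theorem \ref{A} and Corollary \ref{cor:birth} are proved in
Section \ref{s:A}. Section \ref{s:maps} studies the Poincar\'e maps of the zero level,
and Section \ref{s:B} proves Theorem \ref{B}. Proposition \ref{prop:ell} is proved in
Section \ref{s:ell}. Throughout, $C$ and $c$ are positive constants that may change
from line to line.

\section{Normal forms}\label{s:nf}

For Theorem \ref{A} it is enough to straighten the local invariant manifolds. A
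smooth change of coordinates tangent to the identity gives
\begin{equation}\label{eq:sys}
\dot u=L_su+f(u,v),\qquad \dot v=L_uv+g(u,v),\qquad f(0,v)=0,\quad g(u,0)=0,
\end{equation}
where $x=(u,v)\in\R^{n_s}\times\R^{n_u}$ and $f,g=O(|x|^2)$. Since $H$ vanishes on
$\{u=0\}$ and on $\{v=0\}$, the form $B$ vanishes on each of these subspaces, and
\begin{equation}\label{eq:H}
H=B(u,v)+O(|u||v||x|).
\end{equation}

Fix $0<\mu<\mu'<\mu_1<\mu_0$, with $2\mu>\lambda$ if $\lambda<2\mu_0$. Choose Euclidean
norms with $\langle L_su,u\rangle\le-\mu_1|u|^2$ and
$\langle L_uv,v\rangle\ge\mu_1|v|^2$. Let $D=\{|u|\le\delta,\ |v|\le\delta\}$. Take
$\delta$ so small that $f'$ and $g'$ are small on $2D$ compared with $\mu_1-\mu'$.
Then $|u|$ decays and $|v|$ grows in $2D$ at rate at least $\mu'$.

We also take $\delta$ so small that $\cG\cap D$ consists of $O$ and the two tails of
each loop. Parametrize the incoming tail of $\Gamma_i$ as $\gamma_i^+(t)$, $t\ge0$, and
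the outgoing tail as $\gamma_i^-(t)$, $t\le0$, where
\[
\gamma_i^+(0)=(p_i,0),\qquad \gamma_i^-(0)=(0,q_i),\qquad |p_i|=|q_i|=\delta .
\]
From now on $e_i^s$, $e_i^u$ and $\kappa_{ij}$ refer to these parametrizations.

Theorem \ref{B} needs a finer normal form. We use the Poincar\'e--Dulac and Sternberg
theorems \cite{Ste58,Che63} in the following form. For every finite $K$, a $C^\infty$
field near a hyperbolic zero with diagonal linear part $L$ is $C^K$-conjugate to a field
$L+R$. Here $R$ is a polynomial made of resonant monomials of degree at least two, so
it commutes with $e^{tL}$.

\begin{lemma}\label{lem:nf}
Let Assumption \ref{as3} hold and fix $K>\nu+4$. After rescaling time and multiplying
$H$ by a constant, there are $C^K$ coordinates $(u_1,u_2,v_1,v_2)\in[-4,4]^4$ near $O$ in
which $X=L+R$, with $L=\mathrm{diag}(-1,-\nu,1,\nu)$ and $R=(R_1,R_2,R_3,R_4)$ a resonant
polynomial, as small as we wish. The loops meet $\cQ$ as described in the introduction,
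and the following hold.
\begin{enumerate}[(i)]
\item The planes $\{u=0\}$, $\{v=0\}$ and $\{u_1=v_1=0\}$ are invariant, and
\eqref{eq:alpha} holds on $\{v=0\}$.
\item Every monomial of $R_1$ is divisible by $u_1^2$ or $u_2$. Every monomial of $R_3$
is divisible by $u_1$ or $u_2$. Every monomial of $R_4$ is divisible by $u_1$, $u_2$ or
$v_1$. Finally,
\[
R_2=\alpha u_1^\nu+u_1^{\lceil\nu+1\rceil}P_1+u_2P_2,
\]
where $P_1,P_2$ are polynomials and every monomial of $P_2$ is divisible by $u_1$ or $u_2$.
\item $H=u_1v_1+v_2H_1(u)+O(|v|^2)$ with $H_1(0,u_2)=-u_2$. The same holds with $u$ and
$v$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the cited theorems, and write $\langle p\rangle=p_1+\nu p_2$. A monomial $u^pv^q$ is
resonant in $R_1,R_2,R_3,R_4$ exactly when $\langle p\rangle-\langle q\rangle$ equals
$1,\nu,-1,-\nu$ respectively. These relations give (i) and (ii).

The strong manifolds of $O$ are the $u_2$-axis and the $v_2$-axis. Choose the signs of
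$u_2$ and $v_2$ so that $\Gamma_+$ uses the positive half-axes. The quadratic part of $H$ is
nondegenerate and invariant under $e^{tL}$, so we can normalize it to $u_1v_1-u_2v_2$. A
uniform dilation makes $R$ small.

For (iii), consider the variational equation along an orbit $(u(t),0)$. Its $v$-part is a
closed system. By the resonance relations, the only monomial of $(R_3,R_4)$ that is linear in
$v$ is $u_1^{\nu-1}v_2$, in $R_3$. Hence $(e^t,0)$ solves the $v$-part, and so does
$(0,e^{\nu t})$ if $u_1=0$. The value of $dH$ on a solution of the variational equation is
constant, and $H_u=0$ on $\{v=0\}$. Therefore
\[
H_{v_1}(u(0),0)=\lim_{t\to\infty}e^t\big(u_1(t)+O(|u(t)|^2)\big)=u_1(0).
\]
In the same way $H_{v_2}(0,u_2,0,0)=-u_2$. The last statement follows by reversing time.
\end{proof}

Write $(\xi,z)$ for $(u_1,v_1)$ on $\Pin_\sigma$, and $(w,\eta)$ for $(u_1,v_1)$ on
$\Pout_\sigma$. By (iii) and the implicit function theorem, these are coordinates. Moreover,
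\begin{equation}\label{eq:in}
v_2=z\,G_\sigma(\xi,z)\ \text{ on }\Pin_\sigma,\qquad G_\sigma(0,0)=0,\quad
\partial_\xi G_\sigma(0,0)=\sigma .
\end{equation}
Likewise $u_2=w\widetilde G_\sigma(w,\eta)$ on $\Pout_\sigma$, with
$\widetilde G_\sigma(0,0)=0$. Substituting $\eta=\varphi_\sigma(w)+y$ gives
\begin{equation}\label{eq:out}
u_2=\psi_\sigma(w)+wy\,g_\sigma(w,y)\ \text{ on }\Pout_\sigma,\qquad\psi_\sigma(w)=O(w^2),
\end{equation}
with $g_\sigma$ of class $C^1$.

\section{Trajectories near the equilibrium $O$}\label{s:loc}

For $\tau>0$ and $|p|,|q|\le\delta$, system \eqref{eq:sys} has a unique solution $x(t)$,
$0\le t\le\tau$, in $D$ with $u(0)=p$ and $v(\tau)=q$. It depends smoothly on $(t,\tau,p,q)$;
see \cite{Shi67,SSTC98}. Regard
\[
\hat u=u(\tau),\qquad \hat v=v(0),\qquad E=H(x(t))
\]
as functions of $(\tau,p,q)$.

We will use a standard linear estimate. Suppose that $\omega=(\omega_u,\omega_v)$ solves
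$\dot\omega=(L+M(t))\omega+\phi(t)$ on $[0,\tau]$, where $M$ is as small as $(f',g')$ is on $D$.
Apply variation of constants, forward for $\omega_u$ and backward for $\omega_v$, and absorb the
term containing $M$. This gives
\begin{equation}\label{eq:lin}
\sup|\omega|\le C\big(|\omega_u(0)|+|\omega_v(\tau)|+\sup|\phi|\big),
\end{equation}
with $C$ independent of $\tau$.

\begin{lemma}\label{lem:loc}
\begin{enumerate}[(i)]
\item The functions $\hat u,\hat v,E$ and their first derivatives in $(p,q)$ are $O(e^{-\mu\tau})$.
\item Fix $K>0$ and let $|p-p_i|+|q-q_j|\le Ke^{-\lambda\tau}$. Then, uniformly as $\tau\to\infty$,
\begin{gather*}
x(t)=\gamma_i^+(t)+\gamma_j^-(t-\tau)+O(e^{-\lambda\tau}),\qquad
|\hat u|+|\hat v|+|\hat u_\tau|+|\hat v_\tau|=O(e^{-\lambda\tau}),\\
E=\kappa_{ij}e^{-\lambda\tau}(1+o(1)),\qquad
E_\tau=-\lambda\kappa_{ij}e^{-\lambda\tau}(1+o(1)).
\end{gather*}
\end{enumerate}
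\end{lemma}

\begin{proof}
(i) We have $|u(t)|\le\delta e^{-\mu't}$ and $|v(t)|\le\delta e^{-\mu'(\tau-t)}$. A derivative
$\omega$ of $x(t)$ in $(p,q)$ is bounded by \eqref{eq:lin}. Since $f_v=O(|u|)$,
\[
\tfrac{d}{dt}|\omega_u|\le-\mu'|\omega_u|+Ce^{-\mu't}.
\]
So $|\omega_u(\tau)|\le C(1+\tau)e^{-\mu'\tau}$. The same argument bounds $\omega_v(0)$. For $E$, use
$E=H(p,\hat v)$ and $H(p,0)=0$.

(ii) Abbreviate $\gamma^+=\gamma_i^+(t)$ and $\gamma^-=\gamma_j^-(t-\tau)$. Assumption \ref{as2} gives
\begin{equation}\label{eq:prod}
|\gamma^+|\,|\gamma^-|\le Ce^{-\lambda\tau}\quad\text{on }[0,\tau].
\end{equation}
Hence $X(\gamma^++\gamma^-)-X(\gamma^+)-X(\gamma^-)=O(e^{-\lambda\tau})$. The difference
$\omega=x-\gamma^+-\gamma^-$ therefore satisfies an equation as in \eqref{eq:lin}, with
$\phi=O(e^{-\lambda\tau})$, $\omega_u(0)=p-p_i$ and $\omega_v(\tau)=q-q_j$. So
$\omega=O(e^{-\lambda\tau})$. This proves the claims about $x$, $\hat u$ and $\hat v$. It also gives
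\begin{equation}\label{eq:mid}
x(\tau/2)=e^{-\lambda\tau/2}\big(e_i^s+e_j^u+o(1)\big),
\end{equation}
and the formula for $E$ follows from \eqref{eq:H}.

Now let $\omega=\partial_\tau x(t)+\dot\gamma^-$, where $\partial_\tau$ is taken at fixed $t$. Then
\[
\dot\omega=X'(x)\,\omega-\big(X'(x)-X'(\gamma^-)\big)\dot\gamma^- .
\]
The last term is $O(e^{-\lambda\tau})$ by \eqref{eq:prod} and the estimate of $x$. Differentiating the
boundary conditions gives $\omega_u(0)=0$ and $\omega_v(\tau)=\dot\gamma^-_j(0)-\dot v(\tau)$. The latter
is $O(e^{-\lambda\tau})$, since $x(\tau)-\gamma_j^-(0)=O(e^{-\lambda\tau})$. Thus $\omega=O(e^{-\lambda\tau})$.

This bounds $\hat u_\tau=\dot u(\tau)+\omega_u(\tau)$ and $\hat v_\tau=\omega_v(0)-\dot\gamma_j^-(-\tau)$.
At $t=\tau/2$ it gives $\partial_\tau x=-\lambda e^{-\lambda\tau/2}(e_j^u+o(1))$. The formula for
$E_\tau=H'(x)\,\partial_\tau x$ now follows from \eqref{eq:mid} and $B(e_j^u,e_j^u)=0$.
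\end{proof}

Apply (ii) at $(p_i,q_j)$, and then (i). For \emph{all} $p$ and $q$, with $\rho=|p-p_i|+|q-q_j|$, we obtain
\begin{equation}\label{eq:all}
|\hat u|+|\hat v|\le Ce^{-\lambda\tau}+Ce^{-\mu\tau}\rho,\qquad
|E-\kappa_{ij}e^{-\lambda\tau}|\le o(e^{-\lambda\tau})+Ce^{-\mu\tau}\rho .
\end{equation}

The next lemma is used only for Theorem \ref{A}(iii).

\begin{lemma}\label{lem:slow}
Let $\lambda<2\mu$ and $K>0$. If $|q-q_j|\le Ke^{-\mu\tau}$, $p$ is close enough to $p_i$, and $\tau$ is
large enough, then $E\ne0$.
\end{lemma}

\begin{proof}
Let $\omega(t)=v(t)-\gamma_j^-(t-\tau)$. Since $g_u=O(|v|)$, we have
$\frac{d}{dt}|\omega|\ge\mu|\omega|-Ce^{-\mu t}e^{-\lambda(\tau-t)}$. For $0\le T\le\tau$, the inequality
$\lambda<2\mu$ then gives
\[
|\omega(T)|\le Ke^{-\mu(2\tau-T)}+C\int_T^\tau e^{-\mu(t-T)}e^{-\mu t}e^{-\lambda(\tau-t)}\,dt
\le Ce^{-\mu T}e^{-\lambda(\tau-T)} .
\]
Fix $T$, and let $p\to p_i$ and $\tau\to\infty$. Then $u(T)\to\gamma_i^+(T)$ and
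$e^{\lambda(\tau-T)}v(T)=e_j^u+O(e^{-\mu T})+o(1)$. Evaluate \eqref{eq:H} at $x(T)$. Every limit value of
$e^{\lambda\tau}E$ differs from $\kappa_{ij}$ by at most a quantity that tends to $0$ as $T\to\infty$. It
remains to take $T$ large.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

Let $\Sin_i$ and $\Sout_i$ be small neighborhoods of $(p_i,0)$ in $\{|u|=\delta\}$ and of $(0,q_i)$ in
$\{|v|=\delta\}$. Choose local coordinates $\xi\in\R^{n_s-1}$ and $\eta\in\R^{n_u-1}$ on the two spheres,
centered at $p_i$ and $q_i$. Points of $\Sin_i$ are written $(\xi,\hat v)$, and points of $\Sout_i$ are
written $(\hat u,\eta)$. The flow along $\Gamma_i$ defines a global map $\Sout_i\to\Sin_i$, which is a local
diffeomorphism.

\begin{lemma}\label{lem:glo}
There is a smooth map $\Psi_i$, with $\Psi_i(0,0)=(0,0)$, such that the following holds for small arguments.
The global map takes $(\hat u,\eta)$ to $(\xi,\hat v)$ if and only if $H$ has the same value at the two points
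and $(\xi,\eta)=\Psi_i(\hat u,\hat v)$.
\end{lemma}

\begin{proof}
We have $H'(\gamma_i^+(t))e_i^u=e^{-\lambda t}(\kappa_{ii}+o(1))$. Since $H$ is invariant, it follows that
$H'\ne0$ along $\Gamma_i$. As $H_u(p_i,0)=0$, the kernel $Z$ of $H_v(p_i,0)$ has dimension $n_u-1$.

Consider the derivative at the origin of the $\hat v$-component of the global map with respect to $\eta$. It is
injective by Assumption \ref{as1}, and its range lies in $Z$ because $H=0$ on $W^u(O)$. So it is an isomorphism
onto $Z$. Let $P$ be a linear projection onto $Z$. By the implicit function theorem, $\eta$, and then $\xi$, are
smooth functions of $\hat u$ and $P\hat v$. This defines $\Psi_i$. For the converse, note that for each small
$\xi$ the map $\hat v\mapsto(P\hat v,H(\xi,\hat v))$ is injective on a fixed neighborhood of $0$.
\end{proof}

The part of $\cG$ outside the interior of $D$ consists of $N$ compact arcs. So an orbit in a small neighborhood
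$\overline\cU$ of $\cG$ alternates between stays in $D$ and excursions along these arcs. A stay of finite length
is called a \emph{passage}. The $m$-th passage goes from $(\xi_m,\hat v_m)\in\Sin_{i_m}$ to
$(\hat u_m,\eta_m)\in\Sout_{i_{m+1}}$ in time $\tau_m$. As $\cU$ shrinks, $\xi_m$ and $\eta_m$ become uniformly
small and $\tau_m$ becomes uniformly large. An infinite first stay lies in $\{u=0\}$, and we put $\hat u_m=0$ for
it. An infinite last stay lies in $\{v=0\}$, and we put $\hat v_m=0$ for it. Every excursion gives the relation
\begin{equation}\label{eq:glue}
(\xi_{m+1},\eta_m)=\Psi_{i_{m+1}}(\hat u_m,\hat v_{m+1}).
\end{equation}

\medskip\noindent\emph{Step 1: an a priori estimate, and part (ii).}
Take an orbit in $\Lambda_h$. If it has no passage, it is $O$ or, by \eqref{eq:glue}, one of the loops. Otherwise put
\[
\chi=\sup e^{-\lambda\tau_m}>0,\qquad\rho=\sup(|\xi_m|+|\eta_m|),
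\]
with suprema over all passages. By \eqref{eq:glue} and the first inequality of \eqref{eq:all},
\[
\rho\le C\chi+Ce^{-\mu\inf\tau_m}\rho .
\]
So $\rho\le C\chi$ when $\cU$ is small. The second inequality of \eqref{eq:all} now gives
\[
\big|h-\kappa_{i_mi_{m+1}}e^{-\lambda\tau_m}\big|\le\theta\chi\quad\text{for every passage},
\]
where $\theta\to0$ as $\cU$ shrinks. Choosing passages with $e^{-\lambda\tau_m}$ close to $\chi$, we see that
$|h|\ge\frac12\chi\min|\kappa_{ij}|$.

In particular $h\ne0$, which proves $\Lambda_0=\cG$. The limit set of a semi-orbit in $\cU\cap\{H=h\}$ lies in
$\Lambda_h$, so (ii) follows.

For $h\ne0$ there are no infinite stays. With $\theta$ small, we have shown that
\begin{equation}\label{eq:apr}
h\kappa_{i_mi_{m+1}}>0,\qquad
\tfrac12|h|\le|\kappa_{i_mi_{m+1}}|e^{-\lambda\tau_m}\le2|h|,\qquad
|\xi_m|+|\eta_m|\le C_1|h|
\end{equation}
for all $m\in\mathbb Z$, with $C_1$ independent of $h$.

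\medskip\noindent\emph{Step 2: the coding.}
Fix $K>C_1$, and let $h\kappa_{ij}>0$ with $|h|$ small in terms of $K$. Let $|\xi|,|\eta|\le K|h|$. By Lemma
\ref{lem:loc}(ii), the equation $E(\tau,\xi,\eta)=h$ has exactly one solution $\tau(\xi,\eta)$ with
$\frac12|h|\le|\kappa_{ij}|e^{-\lambda\tau}\le2|h|$. Substitute it into $(\hat u,\hat v)$, and call the result
$F_{ij}(\xi,\eta)$.

By \eqref{eq:all}, $|F_{ij}|\le C_2|h|$ with $C_2$ independent of $K$. By Lemma \ref{lem:loc}, the derivative of
$\tau(\xi,\eta)$ is $O(e^{(\lambda-\mu)\tau})$, while $\hat u_\tau$ and $\hat v_\tau$ are $O(e^{-\lambda\tau})$. Hence
\begin{equation}\label{eq:F}
\|F_{ij}'\|=O(e^{-\mu\tau})=O(|h|^{\mu/\lambda}).
\end{equation}

Take a sequence $(i_m)$ in the subshift. Insert $(\hat u_m,\hat v_m)=F_{i_mi_{m+1}}(\xi_m,\eta_m)$ into the right-hand
side of \eqref{eq:glue}. This defines a map on the space of sequences with $|\xi_m|,|\eta_m|\le K|h|$. If $K$ is large,
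the map sends this space into its interior. By \eqref{eq:F} it is a contraction in the supremum norm, with constant
$\theta=O(|h|^{\mu/\lambda})$.

All passages of its fixed point lie in $\{H=h\}$, so by Lemma \ref{lem:glo} they join into an orbit. By Lemma
\ref{lem:loc}(ii) and \eqref{eq:prod}, this orbit lies within $O(|h|^{1/2})$ of $\cG$. Hence it lies in $\cU$ if $h_0$ is
small. By \eqref{eq:apr}, every orbit of $\Lambda_h$ arises in this way.

If two codes agree for $|m|\le M$, their values of $(\xi_0,\eta_0)$ differ by $O(\theta^{M-1})$. So the coding is a
continuous bijection from the compact subshift onto $\Lambda_h\cap\bigcup\Sin_i$. It conjugates the shift to the return map.

\medskip\noindent\emph{Step 3: hyperbolicity, and part (i).}
On the domain of a passage in $\Sin_i\cap\{H=h\}$, the pair $(\xi,\eta)$ is a smooth function of the point. It has the smooth
inverse $(\xi,\eta)\mapsto(\xi,\hat v(\xi,\eta))$, so it is a chart. Let the derivative of the return map send $(d\xi,d\eta)$
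to $(d\bar\xi,d\bar\eta)$ in these charts. Differentiating \eqref{eq:glue} and using \eqref{eq:F}, we get
\[
\max(|d\bar\xi|,|d\eta|)\le\theta\max(|d\xi|,|d\bar\eta|).
\]
Thus the return map sends the cone $\{|d\xi|\le|d\eta|\}$ strictly into itself and expands it by at least $1/\theta$. Its
inverse does the same for the cone $\{|d\eta|\le|d\xi|\}$. By the cone criterion, $\Lambda_h$ is hyperbolic with the stated
dimensions.

The set $\Lambda_h$ is locally maximal in its level. An orbit whose $\omega$-limit set lies in a locally maximal hyperbolic set
belongs to the stable manifold of one of its orbits \cite{HPPS70}. The same holds in reverse time. This proves (i).

\medskip\noindent\emph{Step 4: part (iii).}
Suppose that a forward semi-orbit in $\cU\cap\{H=0\}$ contains a passage. Choose a passage with $\tau_m\le1+\inf\tau_{m'}$. By
\eqref{eq:glue} and Lemma \ref{lem:loc}(i), $\eta_m=O(e^{-\mu\tau_m})$. For small $\cU$, Lemma \ref{lem:slow} shows that $H\neq0$
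on this passage, a contradiction. So the semi-orbit eventually remains in $D$, and it tends to $O$. Backward semi-orbits are
treated by reversing time. \qed

\begin{proof}[Proof of Corollary \ref{cor:birth}]
The coordinates \eqref{eq:sys}, the sections and the maps $\Psi_i$ can be chosen to depend continuously on the parameter,
together with their derivatives. The tails of the loop solve scalar equations of the form $\dot s=\mp\lambda_2s+O(s^2)$. So the
limits in Assumption \ref{as2} are locally uniform in the parameter. Hence \eqref{eq:all} is uniform too, and Step 1 works with
one neighborhood $\cU$ for all nearby parameter values.
\end{proof}

\section{The Poincar\'e maps in the zero level}\label{s:maps}

In this section and the next, the hypotheses of Theorem \ref{B} hold and we use the coordinates of Lemma \ref{lem:nf}. A
\emph{passage} is now an orbit segment in $\cQ$ from a point $(\xi,z)\in\Pin_s$ to a point $(w,y)\in\Pout_\sigma$, both close to the
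loops. Its duration $\tau$ is large. The diffeomorphism $T_s^{-1}$ takes $\{z=0\}$ to $\{y=0\}$, so it has the form
\begin{equation}\label{eq:T}
\bar w=\xi\,g_1(\xi)+z\,g_2(\xi,z),\qquad\bar y=z\,g_3(\xi,z).
\end{equation}
Here the $g_j$ are $C^1$, $\sgn g_1(0)=o_s$ and $g_3(0,0)\ne0$. Put
\[
k_*=\min_\sigma k_\sigma,\qquad k=\max_\sigma k_\sigma,\qquad r=|w|,\qquad\ell=\log(1/r).
\]

We follow orbits backward from $\Pout_\sigma$. Since $R$ commutes with $e^{tL}$, the solution through $x(0)=(w,u_2,\eta,\sigma)$ is
\begin{equation}\label{eq:back}
x(-t)=\big(e^t\zeta_1,\ e^{\nu t}\zeta_2,\ e^{-t}\zeta_3,\ e^{-\nu t}\zeta_4\big),\qquad
\dot\zeta=-R(\zeta),\quad\zeta(0)=x(0).
\end{equation}

\begin{lemma}\label{lem:zeta}
Fix $M$. Let $r>0$ be small, $|\eta|\le Mr$, $|u_2|\le Mr^2$ and $0\le t\le\ell+1$. Then
\begin{align*}
\zeta_1&=w(1+\omega_1), & \zeta_2&=u_2(1+\omega_2)-\alpha tw^\nu+|w|^\nu\omega_3,\\
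\zeta_3&=O((1+t)r), & \zeta_4&=\sigma(1+\omega_4).
\end{align*}
The functions $\omega_j$ are $O(r^{1/2})$, and so are their images under $\partial_t$, $w\partial_w$, $w\partial_\eta$ and
$w^2\partial_{u_2}$.
\end{lemma}

\begin{proof}
Fix $r$. Allow complex data with $|w|\le2r$, $|\eta|\le2Mr$, $|u_2|\le2Mr^2$, and complex times $|t|\le\ell+2$. We integrate along rays
in $t$. As long as
\begin{equation}\label{eq:boot}
|\zeta_1|\le3r,\qquad|\zeta_2|\le r^{7/4},\qquad|\zeta_3|\le r^{3/4},\qquad|\zeta_4|\le2,
\end{equation}
Lemma \ref{lem:nf}(ii) gives $R_1=O(r^{7/4})$, $R_3=O(r)$, $R_4=O(r^{3/4})$ and $P_2=O(r)$. Hence
\[
\zeta_1=w+O(\ell r^{7/4}),\qquad\zeta_3=\eta+O(|t|r),\qquad\zeta_4=\sigma+O(\ell r^{3/4}).
\]
The remaining equation becomes $\dot\zeta_2=-P_2\zeta_2-\alpha w^\nu+O(\ell r^{\nu+3/4})$. Therefore
\[
\zeta_2=u_2\exp\Big(-\int_0^tP_2\Big)-\alpha tw^\nu+O(\ell^2r^{\nu+3/4}).
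\]
In particular $\zeta_2=O(\ell r^2)$. These bounds improve \eqref{eq:boot}, so \eqref{eq:boot} holds throughout.

All the remainders are holomorphic in the data and in $t$. (Recall that $\nu$ is an integer if $\alpha\ne0$.) Cauchy's estimates give
the derivative bounds.
\end{proof}

By \eqref{eq:out}, the lemma applies to all small points of $\Pout_\sigma$ with $w\neq0$ and $|y|\le|w|$.

\begin{lemma}\label{lem:pass}
For a passage with $w\neq0$ and $|y|\le|w|$, we have
\begin{gather}
\xi=e^\tau w(1+\omega_1),\qquad|z/\xi|\le C\tau e^{-2\tau},\qquad|z|\asymp e^{-\nu\tau}/|\xi|,\label{eq:p1}\\
|z|\le C\tau e^{-\tau}\big(|y|+|w|^{k_*-1}\big).\label{eq:p2}
\end{gather}
If moreover $|y|\le|w|^{k_*-1}$, then
\begin{equation}\label{eq:p3}
|z|\le Ce^{-c\tau}|\xi|^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
At $t=\ell+1$, formula \eqref{eq:back} would give $|u_1|>1$. So $\tau<\ell+1$. The first two relations in \eqref{eq:p1} follow from
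Lemma \ref{lem:zeta}. They imply $G_s(\xi,z)=s\xi(1+o(1))$. Then \eqref{eq:in} reads
\begin{equation}\label{eq:z}
e^{-\nu\tau}\zeta_4(\tau)=z\,G_s(\xi,z),
\end{equation}
which gives the third relation.

The passage starts on $\{u_2=s\}$, so $e^{\nu\tau}\zeta_2(\tau)=s$. By Lemma \ref{lem:zeta} and \eqref{eq:out},
\[
e^{-\nu\tau}\le C\big(|wy|+\tau|w|^{k_*}\big).
\]
Dividing by $|\xi|\asymp e^\tau|w|$ proves \eqref{eq:p2}.

If $|y|\le|w|^{k_*-1}$, the same inequality gives $e^{-\nu\tau}\le C\tau e^{-k_*\tau}|\xi|^{k_*}$. Hence
\[
\frac{|z|}{|\xi|^{k-1}}\le\frac{Ce^{-\nu\tau}}{|\xi|^k}
\le C\tau^{k/k_*}\exp\Big(-\nu k\Big(\frac1\nu+\frac1k-\frac1{k_*}\Big)\tau\Big).
\]
The inner bracket is positive, by \eqref{eq:gap} for two loops and trivially for one.
\end{proof}

On each side we now use the coordinates $\ell$ and $Y=y/|w|^{k-1}$, and we consider the strip
\[
\mathcal S=\{\ell\ge\ell_0,\ |Y|\le\beta\}.
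\]
We first fix $\beta$ small and then take $\ell_0$ large. Below, $o(1)$ refers to $\ell\to\infty$, and the constants are independent of
$\beta$ and $\ell_0$.

\begin{lemma}\label{lem:strip}
Let $(\sigma,\iota)$ be a side. If $\pi(\sigma,\iota)$ is undefined, no passage ends in the strip of this side. If it is defined, the backward
orbit of every point of the strip makes a passage and then reaches the side $\pi(\sigma,\iota)$. The resulting map
$F:(\ell,Y)\mapsto(\bar\ell,\bar Y)$ is $C^1$. It satisfies $\bar\ell<\ell$, $\bar\ell\to\infty$ as $\ell\to\infty$, and
\begin{equation}\label{eq:Fest}
\partial_\ell\bar\ell\ge c/\ell,\qquad|\partial_Y\bar\ell|\le C\,\partial_\ell\bar\ell,\qquad
|\bar Y|+|\partial_\ell\bar Y|+|\partial_Y\bar Y|\le Ce^{-c\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_\sigma$ and $\|d\|=|d\ell|+|dY|$. In the strip, $dw$ and $d\eta$ are $O(r)\|d\|$. By \eqref{eq:out}, $u_2=O(r^{k_\sigma})$ and
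$du_2=O(r^{k_\sigma})\|d\|$. So the $\omega_j$ have derivatives $O(r^{1/2})$ in $(t,\ell,Y)$. We solve the equation
$e^{\nu\tau}|\zeta_2(\tau)|=1$ for $\tau$, and put $\Delta=\ell-\tau$.

\emph{Case 1: $k_\sigma=\nu$ and $\alpha=0$.} Here $|\zeta_2|\le Cr^\nu$. A passage would have $1\le C(e^\tau r)^\nu\le C|\xi|^\nu$, which is
impossible for small $\xi$. This is exactly the case $A=0$.

\emph{Case 2: $k_\sigma<\nu$.} By Lemma \ref{lem:zeta} and \eqref{eq:out}, $\zeta_2=Aw^{k_\sigma}\Phi(t,\ell,Y)$, where
\[
\Phi=1+O(\beta)+o(1),\qquad\Phi_t,\Phi_\ell=o(1),\qquad\Phi_Y=O(1).
\]
So $e^{\nu t}|\zeta_2|$ increases with $t$. It reaches $1$ when $\nu\tau=k_\sigma\ell-\log|A\Phi|$. Hence
\[
\Delta=(1-k_\sigma/\nu)\ell+O(1),\qquad d\Delta=(1-k_\sigma/\nu)\big((1+o(1))\,d\ell+O(1)\,dY\big).
\]

\emph{Case 3: $k_\sigma=\nu$ and $A=-\alpha\ne0$.} Now $k=\nu$ is an integer, and $\zeta_2=w^\nu(At+\Theta(t,\ell,Y))$, where
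\[
\Theta,\Theta_Y=O(1),\qquad\Theta_t,\Theta_\ell=o(1).
\]
The function $e^{\nu t}|\zeta_2|$ is small for $t\le\ell/2$, increases after that, and is large at $t=\ell$. It reaches $1$ when
$\nu\Delta=\log|A\tau+\Theta|$. Differentiating, with $d\tau=d\ell-d\Delta$, we find
\[
\Delta=\nu^{-1}\log\ell+O(1),\qquad d\Delta=(\nu\ell)^{-1}\big((1+o(1))\,d\ell+O(1)\,dY\big).
\]

In Cases 2 and 3 we therefore have $\Delta\to\infty$, $\tau\asymp\ell$ and $d\tau=O(\|d\|)$. For $0\le t\le\tau$ the coordinates $u_1$ and $v_1$ are
small, since $|u_1|\le2e^{-\Delta}$. So the backward orbit leaves $\cQ$ at time $\tau$, near $(0,s,0,0)$, where
\[
s=\sgn\zeta_2(\tau)=\sgn(A\iota^{k_\sigma}),\qquad\sgn\xi=\iota .
\]
If $\Gamma_s$ is not one of the loops, this segment is not a passage. Otherwise it is, and \eqref{eq:T} and \eqref{eq:p1} give
$\sgn\bar w=o_s\iota$. So the orbit reaches the side $\pi(\sigma,\iota)$.

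It remains to prove the estimates. By \eqref{eq:p1}, $-\log|\xi|=\Delta-\log(1+\omega_1)$. Differentiating the logarithm of \eqref{eq:z}, and using
$z/\xi=o(1)$, gives $d\log|z|=O(\|d\|)$. By \eqref{eq:p1} and \eqref{eq:p3}, both $z/\xi$ and $z/|\xi|^{k-1}$ are thus $O(e^{-c\ell})$, together with
their derivatives in $(\ell,Y)$. Now \eqref{eq:T} yields
\[
\bar\ell=\Delta+O(1),\qquad d\bar\ell=(1+o(1))\,d\Delta+O(e^{-c\ell})\|d\|,\qquad
\bar Y=\frac{z}{|\xi|^{k-1}}\,g_3\,\Big|\frac{\xi}{\bar w}\Big|^{k-1}.
\]
The claims follow from these formulas and those for $\Delta$ and $d\Delta$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Put $\varepsilon=e^{-\ell_0}$. In Step 1, $\theta$ denotes a constant that tends to $0$ with $\varepsilon$.

\medskip\noindent\emph{Step 1: the orbits of $S_\varepsilon$ lie in the strips.}
Let $(w_m,y_m)$, $m\ge0$, be the successive exit points of such an orbit. For $m\ge1$, the $m$-th passage goes from $(\xi_m,z_m)$, the image of
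$(w_{m-1},y_{m-1})$ under the global map, to $(w_m,y_m)$.

Apply Lemma \ref{lem:loc}(i) to the normal form, with $\delta=2$. The plane $\{u_1=v_1=0\}$ is invariant, so the first components of $\hat u$ and $\hat v$
vanish when $\xi=\eta=0$. Hence
\[
|w_m|+|z_m|\le Ce^{-\mu\tau_m}(|\xi_m|+|\eta_m|).
\]
By \eqref{eq:T}, $|z_m|\asymp|y_{m-1}|$ and $|\xi_m|\le C(|w_{m-1}|+|y_{m-1}|)$. Also $|\eta_m|\le C(|w_m|+|y_m|)$. Therefore
\[
\max(|w_m|,|y_{m-1}|)\le\theta\max(|w_{m-1}|,|y_m|).
\]
Suppose $|y_{m-1}|>|w_{m-1}|$. Then $|y_m|\ge|y_{m-1}|/\theta$ and $|y_m|>|w_m|$. By induction $y_m$ is unbounded, which is impossible. Consequently
\[
|y_m|\le|w_m|\quad\text{and}\quad|w_{m+1}|\le\theta|w_m|\qquad\text{for all }m\ge0 .
\]
Moreover $w_m\ne0$, since otherwise the orbit would be a loop.

So Lemma \ref{lem:pass} applies, and \eqref{eq:p2} gives $|y_{m-1}|\le\theta(|y_m|+|w_m|^{k_*-1})$. Iterating this, we obtain $|y_m|\le|w_m|^{k_*-1}$ for all
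$m\geq0$. Then \eqref{eq:p3} and $|\xi_m|\asymp|w_{m-1}|$ give $|y_{m-1}|\le\theta|w_{m-1}|^{k-1}$. Thus every exit point lies in a strip.

Let $\mathbf s_m$ be the side containing $(w_m,y_m)$. By Lemma \ref{lem:strip}, $\pi(\mathbf s_{m+1})=\mathbf s_m$. There are finitely many sides, so some side occurs
infinitely often in this sequence. That side is periodic, and hence so are all the $\mathbf s_m$. Since $\pi$ permutes its periodic points, $\mathbf s_0$ determines
the whole sequence. In particular $S_\varepsilon$ is empty if $\pi$ has no periodic point.

\medskip\noindent\emph{Step 2: invariant graphs.}
On each periodic side take a $\beta$-Lipschitz function $\cY:[\ell_0,\infty)\to[-\beta,\beta]$. Such families form a complete metric space in the supremum norm.
Choose $\beta$ so that $C\beta\le1/2$, where $C$ is the constant in \eqref{eq:Fest}.

Along a graph, $\bar\ell$ increases at rate at least $\frac12\partial_\ell\bar\ell$. It starts below $\ell_0$ and tends to infinity. So the image of the graph under $F$
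contains a graph over $[\ell_0,\infty)$. The height and slope of this graph at the image of $(\ell,Y)$ are $O(\ell e^{-c\ell})$. For large $\ell_0$, we obtain a map of our
space into itself.

By \eqref{eq:Fest}, each level curve $\{\bar\ell=\mathrm{const}\ge\ell_0\}$ crosses the strip as a graph $\ell=\ell(Y)$, with $|d\ell/dY|\le C$. Take a point $(\ell,Y)$ on such
a curve. Let $(\ell',Y')$ be the point where the curve meets the graph of $\cY$. Then
\[
|Y-Y'|\le|Y-\cY(\ell)|+\beta|\ell-\ell'|\le|Y-\cY(\ell)|+\tfrac12|Y-Y'| .
\]
The derivative of $\bar Y$ along the level curve is $O(e^{-c\ell_0})$. If $\bar\cY$ denotes the transform of $\cY$, it follows that
\begin{equation}\label{eq:contr}
|\bar Y-\bar\cY(\bar\ell)|\le\tfrac12\,|Y-\cY(\ell)| .
\end{equation}
So the graph transform is a contraction, and it has a unique fixed family.

Every point of a fixed graph is the $F$-image of a point of a fixed graph. Its forward orbit therefore stays on these graphs, and the point belongs to $S_\varepsilon$.
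Conversely, take a point of $S_\varepsilon$ and apply \eqref{eq:contr} along its orbit, using Step 1. Its vertical distance from the fixed graph is at most $2^{-m}\cdot2\beta$
for every $m$. So it lies on that graph.

\medskip\noindent\emph{Step 3: smoothness and limit sets.}
For a point of a fixed graph, let $J\subset[-\beta,\beta]$ be the set of limits of slopes of chords whose two endpoints tend to that point. The set $J$ at the image point is
the image of $J$ under
\[
p\mapsto\frac{\partial_\ell\bar Y+p\,\partial_Y\bar Y}{\partial_\ell\bar\ell+p\,\partial_Y\bar\ell}.
\]
By \eqref{eq:Fest}, this map has derivative $O(\ell e^{-c\ell})$, which is at most $1/2$. So the supremum of the diameters of the sets $J$ is at most half of itself, and it
vanishes. A Lipschitz function for which every $J$ is a single point is $C^1$.

By Step 2, $\cY$ and $\cY'$ tend to $0$ as $\ell\to\infty$. Since $y(w)=|w|^{k-1}\cY(\log(1/|w|))$ and $k\ge2$, both $y(w)/w$ and $y'(w)$ tend to $0$ with $w$. Finally,
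$(w_m,y_m)\to0$ along every orbit of $S_\varepsilon$. Its $\omega$-limit set therefore consists of $O$ and the loops that it visits. \qed

\section{Proof of Proposition \ref{prop:ell}}\label{s:ell}

The local invariant manifolds are symmetric, so the coordinates \eqref{eq:sys} can be chosen to respect the symmetry. The variational equation along $L_h$ then splits into a
part tangent to the plane $\{u_1=v_1=0\}$ and a normal part. The tangent part has multipliers $1,1$. Since volume is preserved, the normal monodromy matrix has determinant $1$.
It suffices to show that its trace tends to $0$.

Let $\tau$ be the time that $L_h$ spends in $D$. Apply Lemma \ref{lem:loc}(ii), which does not use transversality, to the planar system. It gives
$|h|\asymp e^{-\lambda_2\tau}$, $|u_2|\le Ce^{-\lambda_2t}$ and $|v_2|\le Ce^{-\lambda_2(\tau-t)}$. In $D$ the normal equation is
\[
\dot y_1=(-\lambda_1+m_{11})y_1+m_{12}y_2,\qquad\dot y_2=m_{21}y_1+(\lambda_1+m_{22})y_2 .
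\]
Here $\int_0^\tau|m_{ij}|\,dt\le C$. By \eqref{eq:sys}, $m_{12}=O(u_2)$ and $m_{21}=O(v_2)$.

Gronwall's inequality gives $|y(t)|\le Ce^{\lambda_1t}|y(0)|$. Since $\lambda_1<\lambda_2$, the first equation then gives $|y_1(t)|\le Ce^{-ct}|y(0)|$. For $y(0)=(1,0)$, the
second equation gives
\[
|y_2(\tau)|\le C\int_0^\tau e^{-(\lambda_2-\lambda_1)(\tau-t)}e^{-ct}\,dt=o(1).
\]
So the entries of the local transition matrix are $o(1)$, except the lower right one, which is $O(e^{\lambda_1\tau})$.

The global transition matrix is smooth in $h$. Its lower right entry vanishes at $h=0$ because $\Gamma$ is not transverse, so that entry is $O(e^{-\lambda_2\tau})$. The trace of
the product of the two matrices is therefore $o(1)+O(e^{(\lambda_1-\lambda_2)\tau})$, which tends to $0$. \qed

\end{document}
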